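\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SL}{\operatorname{SL}}
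\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\bs}{\backslash}

\title[Homology of tropical moduli spaces with level structure]{On the homology of the moduli of tropical curves with level structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the top-weight cohomology of the moduli space of genus $g$ curves with full level $\ell$ structure to leading order in $\ell$, for every $g\geq2$ and in every degree. The Poincar\'e polynomial of the corresponding tropical moduli space is asymptotic to
\[
\frac{|\Sp_{2g}(\Z/\ell)|}{g!\,(2\ell)^g}\;t^{2g-2}\,(2+gt)(3+gt)\cdots(g-1+gt).
\]
The same polynomial governs the moduli of \'etale $G$-covers for $G=(\Z/p)^r$ with $r\geq2$, and for cyclic groups $G$ of almost every order. The proof rests on a computation of the integral homology of a space of cactus graphs. We also construct explicit cycles. They give lower bounds that are uniform in the genus and, for full level structures, asymptotically sharp.
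\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The moduli space $\cM_g$ of smooth complex curves of genus $g\geq2$ has two classical families of finite covers. The space $\cM_g[\ell]$ parametrizes curves with a symplectic basis of the $\ell$-torsion of their Jacobian. For a finite abelian group $G$, the space $\cM_{g,G}$ parametrizes connected \'etale $G$-covers of curves of genus $g$. Little is known about the cohomology of these spaces in high degrees.

Chan, Galatius and Payne \cite{CGP} showed that the top-weight cohomology of $\cM_g$ is the reduced rational homology of the moduli space $\Delta_g$ of tropical curves of volume one. El~Maazouz, Helminck, R\"ohrle, Souza and Yun \cite{EHRSY} began the corresponding study for $\cM_{g,\Z/p}$. They introduced a moduli space of tropical $\Z/p$-covers and proved that it is simply connected. In genus $2$ and for $p\geq5$ they showed that it is a wedge of
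\begin{equation}\label{eq:genus2}
\frac{(p-1)(p-5)}{6}+\frac{(p-3)^2}{4}
\end{equation}
two-dimensional spheres. This raises the question of what replaces \eqref{eq:genus2} in higher genus. An exact answer seems out of reach, since the homology in question contains that of $\Delta_g$, which is Kontsevich's graph homology.

In this article we show that the leading term has a closed formula in every genus and every degree, for full level structures and for large classes of abelian covers. We write $\Delta_g[\ell]$ and $\Delta_{g,G}$ for the tropical moduli spaces attached to $\cM_g[\ell]$ and $\cM_{g,G}$. We define them as boundary complexes, that is, as quotients of copies of the curve complex, see Section~\ref{sec:moduli}. For $G=\Z/p$, the agreement with the combinatorial space of \cite{EHRSY} is Conjecture~1.1 of that paper. Our proofs do not use it.

\subsection{Results}
For $g\geq2$ define integers $c_{g,q}$ by
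\[
P_g(t)=\prod_{j=2}^{g-1}(j+gt)=\sum_{q=0}^{g-2}c_{g,q}\,t^q .
\]
Thus $c_{g,0}=(g-1)!$ and $c_{g,g-2}=g^{g-2}$, and the first few polynomials are
\[
P_2=1,\quad P_3=2+3t,\quad P_4=6+20t+16t^2,\quad P_5=24+130t+225t^2+125t^3 .
\]
Fix a field $F$ and let $b(X;t)=\sum_k\dim_F H_k(X;F)\,t^k$. Throughout, error terms are understood coefficientwise, and implied constants depend only on $g$.

\begin{maintheorem}\label{thm:A}
For all $g\geq2$ and $\ell\geq3$ we have
\[
b\big(\Delta_g[\ell];t\big)=\frac{|\Sp_{2g}(\Z/\ell)|}{g!\,(2\ell)^g}\Big(t^{2g-2}P_g(t)+O(1/\ell)\Big).
\]
Moreover, $\Delta_g[\ell]$ is simply connected and has the rational homotopy type of a wedge of spheres.
\end{maintheorem}

The same polynomial appears for moduli of abelian covers. Let $\varphi$ and $\mu$ be the Euler and M\"obius functions, let $d(N)$ be the number of divisors of $N$, and put $\kappa(N)=\sum_{m\mid N}\varphi(m)N/m$.

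\begin{maintheorem}\label{thm:B}
Let $g\geq2$.
\begin{enumerate}
\item If $p$ is an odd prime and $2\leq r\leq2g$, then
\[
b\big(\Delta_{g,(\Z/p)^r};t\big)=\frac{p^{(2r-1)g}}{2^g\,g!}\Big(t^{2g-2}P_g(t)+O(1/p)\Big).
\]
\item For every $N\geq2$,
\[
b\big(\Delta_{g,\Z/N};t\big)=\frac{\sum_{m\mid N}\mu(N/m)\,\kappa(m)^g}{2^g\,g!}\Big(t^{2g-2}P_g(t)+O\big(d(N)^{-1/3}\big)\Big).
\]
\end{enumerate}
\end{maintheorem}

Part (2) is an asymptotic formula along any sequence with $d(N)\to\infty$. This covers the powers of a fixed prime, and also a set of integers of density one.

We prove Theorems~\ref{thm:A} and~\ref{thm:B} in Section~\ref{sec:dominates}. The key idea is that a cell of $\Delta_g$ has many preimages when its stabilizer acts on the homology of the surface through a small group. This group is smallest for graphs made of $g$ disjoint cycles joined by bridges, which we call \emph{cacti}. At large level almost all cells lie over cacti, and they form disjoint copies of a single space $K_g$ that does not depend on the level. In Section~\ref{sec:cactus} we show that the Borel--Moore homology of $K_g$ is free, with Poincar\'e polynomial $t^{2g-2}P_g(t)$.

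In Section~\ref{sec:cycles} we lift classes from $K_g$ to cycles. This gives bounds with no unspecified constants.

\begin{maintheorem}\label{thm:C}
Let $g\geq2$ and $0\leq q\leq g-2$.
\begin{enumerate}
\item For every $\ell\geq3$,
\[
\dim H_{2g-2+q}\big(\Delta_g[\ell];\Q\big)\geq c_{g,q}\,\frac{|\Sp_{2g}(\Z/\ell)|}{g!\,(2\ell)^g}\Big(1-\frac1\ell\Big)^{g-1}\Big(1-\frac2{\varphi(\ell)}\Big)^{g}.
\]
\item For every odd prime $p$,
\[
2\,c_{g,q}\binom{(p-3)/2}{g}\leq\dim H_{2g-2+q}\big(\Delta_{g,\Z/p};\Q\big)=O(p^g).
\]
\end{enumerate}
\end{maintheorem}

We stress that for $G=\Z/p$ we obtain the order of growth of each of these Betti numbers, but not its leading constant. In that case the cacti do not dominate. Indeed, for $g=2$ and $N=p$ the main term in Theorem~\ref{thm:B}(2) grows like $p^2/2$, whereas \eqref{eq:genus2} grows like $5p^2/12$. The cycles of Theorem~\ref{thm:C}(2) match the second summand of \eqref{eq:genus2} to leading order.

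\subsection{Motivation and historical background}
In genus one, the boundary complex of a modular curve is its set of cusps. The curve $X(\ell)$ has $|\SL_2(\Z/\ell)|/2\ell$ cusps for $\ell\geq3$, and this count gives the dimension of the space of Eisenstein series of weight two. Theorem~\ref{thm:A} can be read as the asymptotic form of this formula in higher genus.

In low degrees, the rational cohomology of $\cM_g[\ell]$ does not depend on $\ell$ \cite{Put22}. Harer \cite{Har} proved that it vanishes above degree $4g-5$. The group $H^{4g-5}(\cM_g;\Q)$ vanishes too \cite{CFP,MSS}, but Fullarton and Putman \cite[Theorem~A]{FP} proved that
\begin{equation}\label{eq:FP}
\dim H^{4g-5}\big(\cM_g[\ell];\Q\big)\geq\frac{|\Sp_{2g}(\F_p)|}{g\,(p^{2g}-1)}
\end{equation}
for every prime $p$ dividing $\ell$. They expected that this bound is not sharp, and pointed to composite levels as an obstacle to improving it.

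\subsection{Applications}
Let $\cM$ be one of the spaces $\cM_g[\ell]$ or $\cM_{g,G}$, and let $\Delta$ be its tropical counterpart. The top graded piece of Deligne's weight filtration satisfies
\[
\Gr^W_{6g-6}H^{4g-5-q}(\cM;\Q)\cong H_{2g-2+q}(\Delta;\Q)\qquad(0\leq q\leq g-2),
\]
and it is zero in all other degrees, see Proposition~\ref{prop:topweight}. All three theorems are therefore statements about the cohomology of algebraic moduli spaces. For instance:

\begin{corollary}
For all $g\geq2$ and $\ell\geq3$,
\[
\sum_q\dim\Gr^W_{6g-6}H^{4g-5-q}\big(\cM_g[\ell];\Q\big)\,t^q=\frac{|\Sp_{2g}(\Z/\ell)|}{g!\,(2\ell)^g}\Big(P_g(t)+O(1/\ell)\Big).
\]
If $\ell=5$ or $\ell\geq7$, then $\cM_g[\ell]$ has non-zero top-weight cohomology in every degree from $3g-3$ to $4g-5$.
\end{corollary}

For $q=0$ and a prime $\ell=p\geq5$, the bound of Theorem~\ref{thm:C}(1) exceeds \eqref{eq:FP} by a factor of more than $((p-3)/2)^g$.

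The product formula also shows where the top-weight cohomology is concentrated. The quotient $P_g(t)/P_g(1)$ is the generating function of a sum of independent Bernoulli variables with means $g/(g+j)$. So if first $\ell$ and then $g$ tends to infinity, the top-weight cohomology becomes normally distributed around degree $(4-\log2)g$, with variance asymptotic to $(\log2-\tfrac12)g$.

\subsection{Related work}
Boggi \cite{Bog} showed that the quotient of the curve complex by a finite index subgroup of the mapping class group has no reduced rational homology below degree $2g-2$. A complete account is given by Putman \cite{Put26}. Our results concern the remaining degrees. The bound \eqref{eq:FP} was extended to surfaces with punctures and boundary in \cite{BBP}. For abelian varieties, tropical level structures were introduced in \cite{ABBCV}, where the top-weight cohomology is computed in dimension two. Without level structure, the Euler characteristic of $\Delta_g$ is known asymptotically as $g\to\infty$ \cite{Bor}.

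Spaces of graphs assembled from circles in a tree-like way go back to work of Collins \cite{Col} on symmetric automorphisms of free groups, see also \cite{JMM}. There the circles may touch, whereas in $K_g$ they may not. Lemma~\ref{lem:trees} below is a topological version of a theorem of Dotsenko and Khoroshkin \cite[Theorem~5.1]{DK} on the twisted pre-Lie operad. Products of the same shape as $P_g$ occur in the refinement of Cayley's formula by Gessel and Seo \cite{GS}.

\section{The moduli space of tropical curves with level structure}\label{sec:moduli}

In this section we define the spaces of the introduction and describe their cactus loci. Fix a closed oriented surface $S$ of genus $g\geq2$ with mapping class group $\Mod_g$. Fix also a symplectic basis $a_1,b_1,\dots,a_g,b_g$ of $H=H_1(S;\Z)$. The action on $H$ gives a surjection $\Mod_g\to\Sp_{2g}(\Z)$.

\subsection{Boundary complexes}
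A \emph{multicurve} is a non-empty set of distinct isotopy classes of essential simple closed curves on $S$ that can be realized disjointly. Multicurves are the simplices of the \emph{curve complex} $\cC$, which has dimension $3g-4$. The \emph{dual graph} of a multicurve $\sigma$ has an edge for each curve and a vertex for each component of $S\setminus\sigma$, weighted by the genus of that component. A point of $\cC$ assigns lengths of total sum one to the edges, and $\cC/\Mod_g=\Delta_g$.

\begin{definition}
Let $\Omega$ be a finite set on which $\Sp_{2g}(\Z)$ acts through some $\Sp_{2g}(\Z/n)$. Let $\cM_\Omega\to\cM_g$ be the finite \'etale cover with fiber $\Omega$, and put
\[
\Delta_\Omega=(\cC\times\Omega)/\Mod_g .
\]
We write $\Delta_g[\ell]$ when $\Omega=\Sp_{2g}(\Z/\ell)$, and $\Delta_{g,G}$ when $\Omega$ is the set of surjections $H\to G$.
\end{definition}

In the first case $\cM_\Omega=\cM_g[\ell]$. In the second, $\cM_{g,G}$ is a $G$-gerbe over $\cM_\Omega$, so the two have the same rational cohomology. These spaces need not be connected. The following is well known.

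\begin{proposition}\label{prop:topweight}
For $0\leq q\leq g-2$ we have $\Gr^W_{6g-6}H^{4g-5-q}(\cM_\Omega;\Q)\cong H_{2g-2+q}(\Delta_\Omega;\Q)$. The top-weight cohomology of $\cM_\Omega$ vanishes in all other degrees.
\end{proposition}

\begin{proof}
By \cite{Loo} there is a normal subgroup $\Lambda\leq\Mod_g$ of finite index, acting trivially on $\Omega$, such that the normalization of $\overline{\cM}_g$ in the corresponding cover $\cM_\Lambda$ is smooth with normal crossings boundary. Its boundary complex is $\cC/\Lambda$, see \cite{Put26}. By \cite[Theorem~5.8]{CGP} there is a $\Mod_g/\Lambda$-equivariant isomorphism
\[
\Gr^W_{6g-6}H^{6g-7-k}(\cM_\Lambda;\Q)\cong\widetilde H_k(\cC/\Lambda;\Q).
\]
The left side vanishes for $k<2g-2$ by \cite{Har}, and the right side vanishes for $k>3g-4$. Now tensor with $\Q[\Omega]$ and take coinvariants.
\end{proof}

\subsection{Cacti}
Let $\tau_v\in\Sp_{2g}(\Z)$ be the transvection along $v\in H$. It is the image of the Dehn twist about any simple closed curve of class $v$. We use the subgroups
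\[
U=\langle\tau_{a_1},\dots,\tau_{a_g}\rangle,\qquad U_{ij}=\langle U,\tau_{a_i+a_j}\rangle\quad(i\neq j),\qquad U_i=\langle U,\tau_{b_i}\rangle .
\]
Note that $U_i$ contains the group $\SL_2(\Z)$ acting on $\langle a_i,b_i\rangle$. Let $\Sigma=\{\pm1\}^g\rtimes\mathfrak S_g$ be the group of signed permutations of the pairs $(a_i,b_i)$. It normalizes $U$, so it acts on the orbit set $U\bs\Omega$.

\begin{definition}
A multicurve $\sigma$ is a \emph{cactus} if, for every component of $S\setminus\sigma$, the image of its first homology in $H$ has rank at most one. We then call the dual graph a cactus as well.
\end{definition}

A multicurve containing a cactus is a cactus. So the cacti define an open subset $O_\Omega\subseteq\Delta_\Omega$, the \emph{cactus locus}. In terms of the dual graph, the condition says that every vertex has weight zero and meets at most two half-edges that are not parts of bridges. Equivalently, the graph has exactly $g$ cycles and they are pairwise disjoint.

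\begin{lemma}\label{lem:stabilizer}
Suppose that $\sigma$ is not a cactus. Then the group of mapping classes fixing every curve of $\sigma$ has image in $\Sp_{2g}(\Z)$ containing a conjugate of $U_1$ or of $U_{12}$.
\end{lemma}

\begin{proof}
The group contains the twist about any curve that does not cross $\sigma$. Choose a spanning tree of the dual graph. The curves of $\sigma$ outside this tree, together with $h$ suitable curves in each component of genus $h$, are $g$ disjoint curves $\alpha_1,\dots,\alpha_g$ with connected complement. Their classes are half of a symplectic basis.

Suppose some component has positive genus. We can choose $\alpha_1$ inside a one-holed torus which lies in that component and misses the other $\alpha_i$. Let $\beta_1$ be a curve in this torus meeting $\alpha_1$ once. The twists about $\alpha_1,\dots,\alpha_g,\beta_1$ generate a conjugate of $U_1$.

Otherwise all components are planar, and one of them has two boundary curves with linearly independent classes. Their union does not separate $S$, so some spanning tree avoids both, and we may take them to be $\alpha_1$ and $\alpha_2$. Orient them as boundary curves. Their band sum inside the component is a simple closed curve of class $\alpha_1+\alpha_2$, and we obtain a conjugate of $U_{12}$.
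\end{proof}

\begin{definition}
A \emph{framing} of a cactus is a numbering of its cycles by $1,\dots,g$ together with an orientation of each. Let $K_g$ be the space of framed metric cactus graphs of total length one.
\end{definition}

The group $\Sigma$ acts on $K_g$ by changing the framing. A framed cactus graph has no non-trivial automorphisms. Indeed, an automorphism acts trivially on the tree obtained by collapsing the cycles, because the leaves of that tree are numbered. It therefore fixes a point on each oriented cycle. So $K_g$ is a union of open simplices, glued along those edge contractions that yield a cactus.

\begin{lemma}\label{lem:locus}
There is a homeomorphism $O_\Omega\cong\big(K_g\times(U\bs\Omega)\big)/\Sigma$.
\end{lemma}

\begin{proof}
Let $\sigma$ be a framed cactus multicurve, and cut $S$ along its separating curves. The piece containing the $i$-th cycle has genus one. Let $H_i\subseteq H$ be the image of its homology, so that $H$ is the orthogonal direct sum of the $H_i$. The framing orients the curves of the $i$-th cycle, and they all have the same primitive class in $H_i$. Choose $\gamma\in\Sp_{2g}(\Z)$ which, for every $i$, sends $a_i$ to this class and $\langle a_i,b_i\rangle$ to $H_i$. The coset $\gamma U$ is well defined, and it does not change when we pass to a face of $\sigma$ that is a cactus.

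Send a pair $(\sigma,\omega)$, where $\sigma$ carries lengths and $\omega\in\Omega$, to the framed dual graph of $\sigma$ and the orbit $U\gamma^{-1}\omega$. This map is $\Mod_g$-invariant and surjective. Two framed multicurves with isomorphic graphs differ by a mapping class, and the twists about the curves of $\sigma$ generate $\gamma U\gamma^{-1}$. So the map is injective on $\Mod_g$-orbits. It respects simplices and their faces, and it is $\Sigma$-equivariant. Dividing by $\Sigma$ forgets the framing.
\end{proof}

\section{The homology of the cactus locus}\label{sec:cactus}

In this section all homology groups have integer coefficients, and $H^{\BM}$ denotes Borel--Moore homology. Our goal is the following.

\begin{theorem}\label{thm:cactus}
The group $H^{\BM}_*(K_g)$ is free, with Poincar\'e polynomial $t^{2g-2}P_g(t)$.
\end{theorem}

\begin{example}
The space $K_2$ is one open triangle, that of the dumbbell graph. The space $K_3$ has four cells of dimension $5$. One is a tripod with a loop at each end. The other three are chains of three cycles. There are also three cells of dimension $4$, the chains in which both bridges meet the middle cycle at the same point. The boundary of the tripod is a signed sum of these three cells. For a chain of dimension $5$, the two faces in $K_3$ cancel. So the homology has rank $2$ in degree $4$ and rank $3$ in degree $5$.
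\end{example}

\subsection{Spaces of trees}
Let $I$ be a non-empty finite set. An \emph{$I$-tree} is a finite tree in which distinct vertices are labeled by the elements of $I$, and in which every other vertex has valence at least $3$. Unlabeled vertices are called \emph{blank}. Let $D_I$ be the space of metric $I$-trees. It has one open cell $\R_{>0}^{E(T)}$ for each $I$-tree $T$, and an edge may shrink to length zero if at least one of its ends is blank.

Let $R_I$ be the space of pairs consisting of a metric $I$-tree and a point on it. Its cells are indexed by \emph{rooted $I$-trees}, in which every blank vertex has at least two children. The root may be labeled or blank. Let $\cR(I)$ be the cellular Borel--Moore chain complex of $R_I$. Its differential is the signed sum of the contractions of edges with a blank end.

\begin{lemma}\label{lem:trees}
Let $n=|I|$. The homology of $\cR(I)$ is free of rank $(n-1)!$. It is concentrated in degree $n-1$, which is the degree of the trees without blank vertices.
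\end{lemma}

\begin{proof}
The map $R_I\to D_I$ is proper and its fibers are trees. So it induces an isomorphism on compactly supported cohomology, and hence on Borel--Moore homology. It suffices to treat $D_I$, which is a point when $n=1$.

A tree with one more label is obtained from a metric $I$-tree by attaching a segment of length $s\geq0$ at some point $x$, and placing the new label at its far end. The only forbidden case is that $s=0$ and $x$ is labeled. So $D_{I\sqcup\{*\}}$ is the complement of $n$ disjoint closed copies of $D_I$ in $R_I\times[0,\infty)$. The latter space has no Borel--Moore homology. Therefore $H^{\BM}_{k+1}(D_{I\sqcup\{*\}})\cong H^{\BM}_k(D_I)^{\oplus n}$, and the claim follows by induction.
\end{proof}

\subsection{Trees of circles}
We now replace the labeled vertices by circles. Picture a rooted $I$-tree $T$ as hanging from an extra edge above its root. Replace each labeled vertex by an oriented circle of length one, and measure positions on it from the point where the edge above it is attached. The positions of the edges below the circles form the torus
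\[
\T^\circ_T=(S^1)^{\{\text{edges of $T$ whose upper end is labeled}\}}.
\]
Contracting an edge $e$ with a blank end gives a map $\T^\circ_T\to\T^\circ_{T/e}$, as follows.
\begin{enumerate}
\item If both ends of $e$ are blank, it is the identity.
\item If the upper end is labeled, all edges just below $e$ inherit the coordinate of $e$.
\item If the lower end is labeled, the siblings of $e$ receive the coordinate $0$.
\end{enumerate}
Let $\cY(I)=\bigoplus_TH_*(\T^\circ_T)$ be the cellular Borel--Moore complex of $R_I$ with coefficients in this system. By the K\"unneth formula it has a basis of \emph{marked trees}. These are rooted $I$-trees in which some edges with labeled upper end are marked, a mark standing for the fundamental class of the corresponding circle factor. The differential preserves the number of marks and lowers the number of blank vertices by one.

\begin{proposition}\label{prop:rooted}
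The homology of $\cY(I)$ is free, and it is concentrated in the degree with no blank vertices. Let $y_n(t)$ be its Poincar\'e polynomial for $|I|=n$, where $t$ counts marks. Then $y=\sum_{n\geq1}y_n(t)x^n/n!$ satisfies
\begin{equation}\label{eq:functional}
y=-\log\big(1-xe^{ty}\big).
\end{equation}
\end{proposition}

\begin{proof}
We use induction on $|I|$. The \emph{trunk} of a marked tree is the component of the root after all marked edges are deleted. Edges just below a blank vertex are never marked. So the trunk is a rooted $J$-tree for some non-empty $J\subseteq I$. From each marked edge leaving the trunk hangs a smaller marked tree.

Contracting an edge inside the trunk, or inside one of the hanging trees, does not change $J$. The remaining terms of the differential contract a marked edge $e$ leaving the trunk. The lower end of $e$ is then blank, with $k\geq2$ children. The diagonal $S^1\to(S^1)^k$ sends the fundamental class to the sum of the $k$ coordinate classes. In each of these terms, $k-1\geq1$ of the edges just below $e$ stay unmarked. At least one more label therefore enters the trunk.

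So we may filter $\cY(I)$ by $|J|$, and the associated graded complex is
\[
\bigoplus\ \cR(J)\otimes\bigotimes_B\cY(B).
\]
Here the sum runs over non-empty subsets $J\subseteq I$, partitions of $I\setminus J$ into blocks $B$, and maps from the set of blocks to $J$. Each block carries one additional mark. By Lemma~\ref{lem:trees}, the induction hypothesis and the K\"unneth formula, the homology of this complex is free and lies in the degree with no blank vertices. Hence the spectral sequence of the filtration degenerates, which proves the first claim.

In the generating function, a label of $J$ with its attached blocks contributes $xe^{ty}$. By Lemma~\ref{lem:trees} we get $y=\sum_{m\geq1}(m-1)!\,(xe^{ty})^m/m!$, which is \eqref{eq:functional}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cactus}}
Let $X$ be the space of framed metric cacti in which every cycle has length one and the bridges have arbitrary lengths. Rescaling gives $K_g\times\R_{>0}\cong X\times\R_{>0}^g$, so that
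\begin{equation}\label{eq:shift}
H^{\BM}_k(K_g)\cong H^{\BM}_{k+1-g}(X).
\end{equation}
Let $I=\{1,\dots,g\}$. Collapsing the cycles gives a proper map $X\to D_I$. Over the cell of an $I$-tree $T$ it is a trivial bundle with fiber
\[
\T_T=\prod_{i=1}^g(S^1)^{\operatorname{val}(i)}/S^1 ,
\]
where $S^1$ acts by simultaneous rotation. Filtering by the number $m$ of edges of $T$ gives a spectral sequence
\[
E^1_{m,q}=\bigoplus_{|E(T)|=m}H_q(\T_T)\ \Longrightarrow\ H^{\BM}_{m+q}(X).
\]
Its first differential is the signed sum of the maps induced by edge contractions.

Root each tree at the vertex $1$. Then $\T^\circ_T\cong\T_T\times S^1$, where the second coordinate is the position of the edge at $1$ that leads towards the label $2$. This identification is compatible with contractions. So $E^1\otimes H_*(S^1)$ is the subcomplex of $\cY(I)$ spanned by the marked trees with root $1$.

Filter this subcomplex by the valence of the root. Contracting an edge at the root increases the valence, and other contractions preserve it. The associated graded complex is therefore
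\[
\bigoplus\ \bigotimes_B\big(H_*(S^1)\otimes\cY(B)\big),
\]
summed over the partitions of $\{2,\dots,g\}$ into blocks $B$. By Proposition~\ref{prop:rooted}, its homology is free and lies in the degree with no blank vertices. It follows that $E^2$ is free and concentrated in the column $m=g-1$. With \eqref{eq:shift} we obtain
\begin{equation}\label{eq:column}
H^{\BM}_{2g-2+q}(K_g)\cong E^2_{g-1,q},
\end{equation}
and the polynomial $Q(t)=\sum_q\operatorname{rank}(E^2_{g-1,q})\,t^q$ satisfies
\[
(1+t)\,Q(t)=(g-1)!\,[x^{g-1}]\,e^{(1+t)y}.
\]
Put $z=1-e^{-y}$. Then \eqref{eq:functional} reads $z=x(1-z)^{-t}$, and $e^{(1+t)y}=(1-z)^{-1-t}$. Lagrange inversion gives
\[
[x^{g-1}](1-z)^{-1-t}=\frac{1+t}{g-1}\,[z^{g-2}]\,(1-z)^{-2-t}(1-z)^{-(g-1)t}.
\]
Hence $Q(t)=(g-2)!\,[z^{g-2}](1-z)^{-2-gt}=(2+gt)(3+gt)\cdots(g-1+gt)$. \qed

\medskip
The proof also provides generators. Let $T$ be a tree with vertex set $\{1,\dots,g\}$. Let $M$ be a set of $q$ half-edges of $T$ that omits at least one half-edge at each vertex. Consider the cacti whose cycles are joined by bridges according to $T$, such that on each cycle the half-edges not in $M$ are attached at a common point. They form a closed subset of $K_g$ which is a union of cells and is homeomorphic to $\R^{2g-2}\times(S^1)^q$. Let $z_{T,M}$ be its fundamental cycle, for some choice of orientation.

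\begin{corollary}\label{cor:generators}
The classes of the cycles $z_{T,M}$ with $|M|=q$ generate $H^{\BM}_{2g-2+q}(K_g)$. Each of these cycles is an eigenvector of the subgroup $\{\pm1\}^g\leq\Sigma$.
\end{corollary}

\begin{proof}
The column $m=g-1$ is the lowest one. So by \eqref{eq:column} the homology is a quotient of $E^1_{g-1,q}$, which is generated by the coordinate subtori of the $\T_T$. Reversing the orientation of a cycle preserves each of the connected manifolds above.
\end{proof}

\section{The cactus locus dominates}\label{sec:dominates}

In this section we prove Theorems~\ref{thm:A} and~\ref{thm:B}. Both follow from an estimate that holds for every $\Omega$. Let $n(\Omega)$ and $n'(\Omega)$ be the numbers of free and non-free $\Sigma$-orbits on $U\bs\Omega$, and put
\[
\varepsilon(\Omega)=|U_{12}\bs\Omega|+|U_1\bs\Omega|+n'(\Omega).
\]

\begin{proposition}\label{prop:estimate}
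For every $\Omega$ and every coefficient field,
\[
b(\Delta_\Omega;t)=\frac{|U\bs\Omega|}{2^g\,g!}\,t^{2g-2}P_g(t)+O\big(\varepsilon(\Omega)\big).
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:locus}, the free orbits give an open subset $O'\subseteq\Delta_\Omega$ which is a disjoint union of $n(\Omega)$ copies of $K_g$. The barycentric subdivision of $\cC$ makes $\Delta_\Omega$ a finite CW complex, and $Z=\Delta_\Omega\setminus O'$ is a subcomplex.

We claim that $Z$ has $O(\varepsilon(\Omega))$ cells. There are finitely many $\Mod_g$-orbits of chains $\sigma_0\subsetneq\dots\subsetneq\sigma_j$ of multicurves. The cells of $\Delta_\Omega$ over such a chain correspond to the orbits of its stabilizer on $\Omega$. This stabilizer contains all mapping classes that fix each curve of $\sigma_j$. If $\sigma_j$ is not a cactus, there are at most $\varepsilon(\Omega)$ orbits by Lemma~\ref{lem:stabilizer}. If $\sigma_j$ is a cactus, the image of the stabilizer contains $\gamma U\gamma^{-1}$, with $\gamma$ as in the proof of Lemma~\ref{lem:locus}. So at most $|\Sigma|\,n'(\Omega)$ of the cells over the chain lie in $Z$. This proves the claim.

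Now use the exact sequence
\[
H_k(Z)\longrightarrow H_k(\Delta_\Omega)\longrightarrow H^{\BM}_k(O')\longrightarrow H_{k-1}(Z),
\]
Theorem~\ref{thm:cactus}, and the equality $n(\Omega)=|U\bs\Omega|/|\Sigma|+O(n'(\Omega))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $\Omega=\Sp_{2g}(\Z/\ell)$. The images of $U$, $U_{12}$ and $U_1$ in this group have orders $\ell^g$, $\ell^{g+1}$ and $\ell^{g-1}|\SL_2(\Z/\ell)|\geq\ell^{g+1}$. An element of $\Sigma$ with a fixed point on $U\bs\Omega$ lies in $U$ modulo $\ell$. It then fixes every $a_i$ modulo $\ell$, so it is trivial because $\ell\geq3$. Hence $|U\bs\Omega|=|\Omega|/\ell^g$ and $\varepsilon(\Omega)\leq2|\Omega|/\ell^{g+1}$. The formula follows from Proposition~\ref{prop:estimate}.

The space $\Delta_g[\ell]$ is the quotient of $\cC$ by the kernel of $\Mod_g\to\Sp_{2g}(\Z/\ell)$. This kernel is generated by the Torelli group and $\ell$-th powers of Dehn twists \cite{Men}. The Torelli group is generated by separating twists and bounding pair maps \cite{Pow}. All of these generators fix a vertex of $\cC$, and $\cC$ is simply connected \cite{Har}. By Armstrong's theorem \cite{Arm}, the quotient is simply connected. Its reduced rational homology lies in degrees between $2g-2$ and $3g-4$ \cite[Theorem~A]{Put26}. Since $3g-4\leq2(2g-2)-2$, the rational Hurewicz map is surjective in all positive degrees. So the space is rationally a wedge of spheres.
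\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Record a homomorphism $\omega\colon H\to G$ by the pairs $(\alpha_i,\beta_i)=(\omega(a_i),\omega(b_i))$. Let
\[
C(G)=G^2\big/\big((\alpha,\beta)\sim(\alpha,\beta+\alpha)\big),\qquad\kappa=|C(G)|=\sum_{\alpha\in G}\frac{|G|}{\operatorname{ord}(\alpha)} .
\]
Then $U\bs\Omega$ is the set of tuples in $C(G)^g$ that generate $G$. The group $U_{12}$ translates $(\beta_1,\beta_2)$ by the subgroup $A(\alpha_1,\alpha_2)\leq G^2$ generated by $(\alpha_1,0)$, $(0,\alpha_2)$ and $(\alpha_2,\alpha_1)$. Put
\[
\kappa'=\sum_{\alpha_1,\alpha_2\in G}\frac{|G|^2}{|A(\alpha_1,\alpha_2)|},\qquad\kappa''=|\SL_2(\Z)\bs G^2| .
\]
Then $|U_{12}\bs\Omega|\leq\kappa'\kappa^{g-2}$ and $|U_1\bs\Omega|\leq\kappa''\kappa^{g-1}$.

A tuple $(x_1,\dots,x_g)$ with non-trivial stabilizer in $\Sigma$ has $x_i=\pm x_j$ for some $i\neq j$, or $x_i=-x_i$ for some $i$. The last condition forces $2\alpha_i=4\beta_i=0$, which leaves at most $8$ possibilities for the groups in the theorem. So $n'(\Omega)=O(\kappa^{g-1})$, and
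\begin{equation}\label{eq:error}
\varepsilon(\Omega)=\kappa^g\cdot O\big(\kappa'/\kappa^2+\kappa''/\kappa\big).
\end{equation}

\medskip\noindent\textbf{Case $G=(\Z/p)^r$.} Here $\kappa=p^r+(p^r-1)p^{r-1}=p^{2r-1}(1+O(1/p))$, since $r\geq2$. A pair $(\alpha_1,\alpha_2)$ spanning a subspace of dimension $0$, $1$ or $2$ has $|A(\alpha_1,\alpha_2)|=1$, $p^2$ or $p^3$, respectively. Hence
\[
\kappa'\leq p^{2r}\big(1+2p^{r-1}+p^{2r-3}\big)=O(p^{4r-3}).
\]
The group $\SL_2(\F_p)$ acts freely on independent pairs, and transitively on the pairs spanning a given line. So $\kappa''=O(p^{2r-3})$. Finally, $G$ has fewer than $2p^{r-1}$ hyperplanes $G'$, and each has $|C(G')|\leq2p^{2r-3}$. The proportion of non-generating tuples is thus $O(p^{r-1-2g})$, which is $O(1/p)$ because $r\leq2g$. Part (1) follows from \eqref{eq:error} and Proposition~\ref{prop:estimate}.

\medskip\noindent\textbf{Case $G=\Z/N$.} Here $\kappa=\kappa(N)$, and both $\kappa$ and $\kappa'$ are multiplicative in $N$. Suppose $N=p^k$ and put $\theta=1-1/p$. One of $\alpha_1,\alpha_2$ is a multiple of the other, so $A(\alpha_1,\alpha_2)=\langle\alpha_1,\alpha_2\rangle^2$. Sorting the elements of $G$ and $G^2$ by their order gives
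\[
\kappa=p^k(1+k\theta),\qquad\kappa'=p^{2k}\big(1+k\theta(2-\theta)\big).
\]
The ratio $\kappa'/\kappa^2$ is a decreasing function of $\theta\geq1/2$. Therefore
\[
\frac{\kappa'}{\kappa^2}\leq\frac{3k+4}{(k+2)^2}\leq(k+1)^{-1/3}.
\]
The last inequality is checked directly for $k\leq3$, and for $k\geq4$ we have $(3k+4)^3(k+1)\leq27(k+2)^4\leq(k+2)^6$. For general $N$ we conclude that $\kappa'/\kappa^2\leq d(N)^{-1/3}$.

Elements of $(\Z/N)^2$ are classified up to $\SL_2(\Z)$ by their order, so $\kappa''=d(N)$. Since $\kappa\geq N\geq d(N)^2/4$, we get $\kappa''/\kappa\leq4/d(N)$. Finally, M\"obius inversion and the inequality $\kappa(p^{k-1})\leq\kappa(p^k)/p$ give
\[
|U\bs\Omega|=\sum_{m\mid N}\mu(N/m)\kappa(m)^g=\prod_{p^k\|N}\big(\kappa(p^k)^g-\kappa(p^{k-1})^g\big)\geq\frac{\kappa(N)^g}{\zeta(2)} .
\]
Part (2) follows from \eqref{eq:error} and Proposition~\ref{prop:estimate}.
\end{proof}

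\section{Explicit cycles}\label{sec:cycles}

In this section we prove Theorem~\ref{thm:C}, working with complex coefficients. The homology of $\Delta_\Omega$ is computed by the complex $C_*(\cC)\otimes_{\Mod_g}\C[\Omega]$, where $C_*$ denotes oriented simplicial chains. By the proof of Lemma~\ref{lem:locus}, discarding the simplices that are not cacti induces a map
\[
\rho\colon H_k(\Delta_\Omega)\longrightarrow\big(H^{\BM}_k(K_g)\otimes\C[U\bs\Omega]\big)_\Sigma .
\]
We bound the rank of $\rho$ from below.

\begin{definition}
Let $T$ be a tree with vertex set $\{1,\dots,g\}$. An element $f\in\C[U\bs\Omega]$ is \emph{adapted to $T$} if it maps to zero in $\C[U_{ij}\bs\Omega]$ for every edge $ij$ of $T$, and to zero in $\C[U_i\bs\Omega]$ for every $i$.
\end{definition}

\begin{lemma}\label{lem:lift}
If $f$ is adapted to $T$, then the class of $z_{T,M}\otimes f$ lies in the image of $\rho$.
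\end{lemma}

\begin{proof}
Lift $f$ to $\tilde f\in\C[\Omega]$. Represent each cell of $z_{T,M}$ by a framed multicurve $\sigma$ for which we can take $\gamma=1$ in the proof of Lemma~\ref{lem:locus}. This is possible because $\Mod_g\to\Sp_{2g}(\Z)$ is onto. We show that the resulting chain $\sum\pm\,\sigma\otimes\tilde f$ is a cycle.

The faces that are cacti cancel, because $z_{T,M}$ is a cycle in $K_g$. Any other face $\sigma'$ arises in one of two ways. The first is to remove the curve dual to a bridge $ij$ of $T$. This creates a planar component containing a curve of class $a_i+a_j$. The second is to remove a curve that forms the $i$-th cycle by itself. This creates a component of genus one containing a curve of class $b_i$. So every element of $U_{ij}$, respectively $U_i$, is induced by a mapping class fixing each curve of $\sigma'$. The term $\sigma'\otimes\tilde f$ therefore depends only on the image of $f$ in $\C[U_{ij}\bs\Omega]$, respectively $\C[U_i\bs\Omega]$, and this image is zero.
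\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By Theorem~\ref{thm:cactus} and Corollary~\ref{cor:generators}, the space $H^{\BM}_{2g-2+q}(K_g)$ has a basis $\mathcal B$ consisting of $c_{g,q}$ classes of the form $z_{T,M}$. For $z\in\mathcal B$ let $T(z)$ be its tree, and let $s_i(z)=\pm1$ be the eigenvalue of the $i$-th sign change on $z$.

\medskip\noindent\textbf{Part (1).} Let $\Omega=\Sp_{2g}(\Z/\ell)$, and denote images in this group by a bar. Let $V_{ij}=\bar U_{ij}/\bar U\cong\Z/\ell$. Let $D_i\cong(\Z/\ell)^\times$ be the group of maps $(a_i,b_i)\mapsto(\lambda a_i,\lambda^{-1}b_i)$. The groups $\bar U_{ij}$, $D_i$ and $\mathfrak S_g$ normalize $\bar U$. Modulo $\bar U$ they generate $L\rtimes\mathfrak S_g$, where
\[
L=\Big(\prod_{i<j}V_{ij}\Big)\rtimes\prod_iD_i .
\]
Each $V_{ij}$ is normal in $L$. The group $L\rtimes\mathfrak S_g$ contains $\Sigma$, and it acts freely on $U\bs\Omega$ with $\nu=|\Omega|/(\ell^g\,g!\,|L|)$ orbits. Choosing a base point in each orbit identifies the target of $\rho$ with a sum of $\nu$ copies of
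\[
\big(H^{\BM}_{2g-2+q}(K_g)\otimes\C[L]\big)_{\{\pm1\}^g}\cong\bigoplus_{z\in\mathcal B}z\otimes e_z\C[L].
\]
Here $e_z\in\C[\{\pm1\}^g]\subseteq\C[L]$ is the idempotent of the character $(s_i(z))_i$.

For a subgroup $L'\leq L$, let $[L']\in\C[L]$ be the average of its elements. Consider
\[
\pi_z=e_z\prod_{ij\in E(T(z))}\big(1-[V_{ij}]\big)\prod_{i=1}^g\big(1-[D_i]\big).
\]
The factors are commuting idempotents, so $\pi_z$ is an idempotent. Every element of $\pi_z\C[L]$ is annihilated on the left by the relevant $[V_{ij}]$ and by all $[D_i]$. Since $D_i\leq\bar U_i$, it is adapted to $T(z)$. By Lemma~\ref{lem:lift}, the rank of $\rho$ is at least $\nu\sum_z\dim\pi_z\C[L]$.

The dimension of $\pi_z\C[L]$ is $|L|$ times the coefficient of the identity in $\pi_z$. Each edge of $T(z)$ contributes a factor $1-1/\ell$ to this coefficient. The vertex $i$ contributes $\frac12-\frac1{\varphi(\ell)}$ if $s_i(z)=1$, and $\frac12$ otherwise. So the rank of $\rho$ is at least
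\[
c_{g,q}\,\frac{|\Omega|}{\ell^g\,g!}\Big(1-\frac1\ell\Big)^{g-1}\Big(\frac12-\frac1{\varphi(\ell)}\Big)^g,
\]
as claimed.

\medskip\noindent\textbf{Part (2).} For $G=\Z/p$, the set $C(G)$ consists of zero, the classes $[\alpha,0]$ with $\alpha\neq0$, and the classes $[0,\beta]$ with $\beta\neq0$. The set $U\bs\Omega$ is $C(G)^g$ without the zero tuple. It has fewer than $(2p)^g$ elements, so the upper bound follows from Proposition~\ref{prop:estimate}.

For a non-trivial character $\chi$ of $\F_p^\times$ put
\[
f^0_\chi=\sum_{\alpha\neq0}\chi(\alpha)\,[\alpha,0],\qquad f^1_\chi=\sum_{\beta\neq0}\chi(\beta)\,[0,\beta].
\]
In the language of \cite{EHRSY}, these are sums over dilated and over free covers of a cycle. Let $\eta\colon\{1,\dots,g\}\to\{0,1\}$ be one of the two proper colorings of a tree $T$, and let $f=\bigotimes_if^{\eta(i)}_{\chi_i}$ with all $\chi_i$ non-trivial. We claim that $f$ is adapted to $T$. The group $U_i$ identifies all non-zero values of the $i$-th entry, and the values of $\chi_i$ sum to zero. For an edge $ij$ with $\eta(i)=0$ and $\eta(j)=1$, the group $U_{ij}$ translates $\beta_j$ by all multiples of $\alpha_i\neq0$, and the values of $\chi_j$ sum to zero. This proves the claim.

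Choose $(p-3)/2$ disjoint pairs of non-trivial characters, each consisting of an even and an odd one, and number these pairs. Take $z\in\mathcal B$, a proper coloring $\eta$ of $T(z)$, and indices $k_1<\dots<k_g$. Let $\chi_i$ be the character in the $k_i$-th pair with $\chi_i(-1)=s_i(z)$. The resulting vectors $z\otimes f$ are linearly independent and invariant under $\{\pm1\}^g$. Their translates by distinct elements of $\mathfrak S_g$ have the indices $k_i$ in distinct orders. These translates thus lie in different eigenspaces for the scaling action of $(\F_p^\times)^g$ on $C(G)^g$. Hence the vectors remain independent in the $\Sigma$-coinvariants. There are $2\,c_{g,q}\binom{(p-3)/2}{g}$ of them, and they lie in the image of $\rho$ by Lemma~\ref{lem:lift}.
\end{proof}

\end{document}
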